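# Generating homogeneous random graphs with arbitrary weights: the grand-canonical ensemble is easy and the canonical ensemble is not

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study labeled simple graphs on $N$ nodes with statistical weight $W(\alpha)=\prod_i p(q_i)$, where the $q_i$ are the degrees and $p$ is an arbitrary non-negative function given as input. For the grand-canonical ensemble we give a generator and an approximation scheme for the partition function, both running in polynomial time for every $p$. Fixing the number of links changes the answer. Under the randomized exponential time hypothesis, generating graphs from the canonical ensemble requires time $N^{\Omega(\log N/(\log\log N)^2)}$, even with at most $N\log N$ links. The same bound holds for approximating its partition function.

*Keywords:* random graphs, complex networks, Monte Carlo method, approximate counting

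## 1. Summary

*Nature of the problem:* Drawing simple graphs with probabilities proportional to a product of degree weights, to a guaranteed accuracy.

*Method of solution:* A link density is drawn first, then independent degrees, and a rejection step corrects the result. A trial succeeds with probability $\Omega(N^{-3})$, whatever the weights.

*Running time:* Polynomial in the length of the input and in the inverse accuracy.

*Restrictions:* None on the weights. The number of links must be free to fluctuate, and Section 6 shows that this restriction cannot be dropped under the hypothesis above.

*Implementation:* None. All results are analytical.

## 2. Introduction

A common way to model a network is to treat it as a typical member of a statistical ensemble of graphs, with weights depending on the node degrees [2, 3]. Bogacz, Burda, Janke and Waclaw [1] gave a Metropolis program for the micro-canonical, canonical and grand-canonical versions of this model, with an arbitrary weight function. The distribution is reached in the limit of a long run, and the length needed is estimated empirically. This leaves open whether any method can do the job quickly for all weights.

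The micro-canonical problem is now settled. Jerrum and Sinclair [4] treated the so-called P-stable degree sequences. In 2026, rapid mixing of the link-exchange chain was proved for all bipartite degree sequences [5] and for all simple ones [6], and an approximation scheme was obtained for perfect matchings in general graphs [7].

In the other two ensembles one must also draw the degree sequence, and the guarantees we know of need special weights. They cover sparse graphs with degrees in a fixed set [8], near-regular degree intervals [9], intervals of length one around P-stable sequences [10], and log-concave weights on host graphs of bounded degree [11]. Free energies are known for dense star models [12] and for classes of sparse degree models [13], but these are far too coarse for sampling. An arbitrary $p$ may have gaps in its support, depend on $N$, or sit at a first-order transition.

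We answer the question of polynomial running time for both ensembles of simple graphs. The answer is positive for the grand-canonical ensemble and, under a standard complexity hypothesis, negative for the canonical one. The obstruction comes from entropy: a graph of *largest* weight with given numbers of nodes and links can be found in polynomial time [14].

The algorithm uses the enumeration formula of McKay, Wormald and Liebenau [15, 16], which was first put to algorithmic use in [9]. That formula covers only nearly regular sequences. We derive from it an upper bound for all sequences and show that the bound loses little for any $p$. For the lower bound we encode graph colouring in the degrees of a few hubs. Splitting an instance of size $s$ into about $\sqrt s$ blocks is a familiar route to quasi-polynomial bounds [18]. Our intermediate problem is an integer version of polynomial reconstruction [19].

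Section 3 states the results and the facts we quote. Section 4 contains the estimates behind the algorithm, which is described in Section 5. Section 6 treats the canonical ensemble.

## 3. Definitions

All graphs are simple and labeled. The input is $N$ together with non-negative rationals $p(0),\dots,p(N-1)$ written in binary.

1. The *grand-canonical* ensemble contains all graphs on $N$ nodes, with partition function $Z(N)=\sum_\alpha W(\alpha)$. A chemical potential $\mu$ multiplies $p(q)$ by $e^{-\mu q/2}$, so we regard it as part of $p$.
2. The *canonical* ensemble contains the graphs with exactly $L$ links. Its partition function is $Z(N,L)$.
3. The *micro-canonical* ensemble contains the graphs with degree sequence $d$. Their number is $g(d)$.

We have $Z(N)>0$ exactly when $p(q)>0$ for some $q$ with $qN$ even, and we assume this.

**Theorem 1.** *There are randomized algorithms which, for every $N$, $p$ and $\varepsilon\in(0,1)$, run in time polynomial in the input length and $1/\varepsilon$, and*

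*(a) output a graph whose law is within total variation distance $\varepsilon$ of $W/Z(N)$;*

*(b) estimate $Z(N)$ within a factor $1\pm\varepsilon$, with probability at least $3/4$.*

The randomized exponential time hypothesis (rETH) says that, for some $c>0$, no bounded-error algorithm decides 3-SAT with $v$ variables in time $O(2^{cv})$.

**Theorem 2.** *Assume rETH. There is $c>0$ such that no randomized algorithm with running time $O(N^{c\log N/(\log\log N)^2})$ can sample the canonical ensemble within total variation distance $1/2$, or estimate $Z(N,L)$ within a factor $2$ with probability $3/4$. This holds even for $L\le N\log N$ and strictly positive weights with $O(N^6)$ bits.*

For graphs on $n$ nodes put $M=n-1$ and $E=nM/2$. For $0\le t\le1$ and $0\le q\le M$ define
$$
b_t(q)=\binom Mq t^{q/2}(1-t)^{(M-q)/2},\qquad b(q)=\max_t b_t(q)=b_{q/M}(q),\qquad \kappa_t(q)=\log\frac{b(q)}{b_t(q)},
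$$
with $0^0=1$. Thus $2\kappa_t$ is the large-deviation rate of the binomial law with parameters $M,t$. Its Bernstein and Poisson lower bounds give
$$
\kappa_t(q)\le T\ \Longrightarrow\ |q-Mt|\le 2\sqrt{TMt(1-t)}+2T, \tag{1}
$$
$$
2\kappa_t(q)\ge q\log\frac{q}{eMt}. \tag{2}
$$

A sequence $d\in\{0,\dots,M\}^n$ with even sum $2L$ has density $\tau=L/E$ and mean $\bar d=M\tau$. Put
$$
U(d)=\prod_i b_\tau(d_i)=\max_t\prod_i b_t(d_i),\qquad h(d)=\frac{(2L-1)!!}{\prod_i d_i!}.
$$
No constant below depends on the weights. We quote three results.

**(A)** [15, Conjecture 1.2 and Corollary 1.5]. There is $\epsilon_0\in(0,1/2]$ with the following property. Let $d_*=\min(\bar d,M-\bar d)$. If $nd_*\to\infty$ and $\max_i|d_i-\bar d|=o(n^{\epsilon_0}\sqrt{d_*})$, then
$$
g(d)\sim\sqrt2\,e^{(1-\gamma^2)/4}\,U(d),\qquad \gamma=\frac{\sum_i(d_i-\bar d)^2}{M^2\tau(1-\tau)}.
$$
As noted in [15], taking a worst sequence for each $n$ makes the error uniform.

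**(B)** [20]. Always $g(d)\le h(d)$. For each $\Delta$ there are $c_\Delta>0$ and $L_\Delta$ such that $g(d)\ge c_\Delta h(d)$ when all $d_i\le\Delta$ and $L\ge L_\Delta$.

**(C)** For any graphical $d$, in time polynomial in $n$ and $1/\eta$, one can estimate $g(d)$ within a factor $1\pm\eta$ with failure probability at most $\eta$. One can also draw a realization of $d$ within distance $\eta$ of the uniform law. This follows from the scheme for perfect matchings in the preprint [7], by Tutte's reduction and the equivalence of counting and sampling [21]. We use (C) only in Section 5.2.

We also need the elementary comparison
$$
U(d)=e^{O(1)}h(d)\qquad\text{if }\ \sum_i d_i^2\le n. \tag{3}
$$
Indeed, in that case $\prod_i\binom M{d_i}=e^{O(1)}M^{2L}/\prod_i d_i!$ and $\tau^L(1-\tau)^{E-L}=e^{O(1)}(2L/(eM^2))^L$. Stirling's formula gives $(2L-1)!!=e^{O(1)}(2L/e)^L$.

## 4. Methods

### 4.1. An upper bound for every degree sequence

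It is known that equalizing two degrees cannot decrease $g$; see [17] for the two-node count. We need the stronger fact that it cannot decrease
$$
\Phi(d)=\frac{g(d)}{\prod_i b(d_i)}.
$$

**Lemma 3.** *Let $d_i\ge d_j+2$, and obtain $d'$ by moving one unit from $d_i$ to $d_j$. Then $\Phi(d)\le\Phi(d')$.*

*Proof.* Write $x=d'_i$ and $y=d'_j$, so that $1\le y\le x<M$. Classify graphs by the links not touching $i,j$, the presence of the link $ij$, the common neighbours of $i,j$, and the set $R$ of other nodes adjacent to exactly one of them.

Take a class containing a realization of $d$, in which $j$ has $u-1$ neighbours in $R$. Then $|R|=2u+x-y$. The class contains $\binom{|R|}{u-1}$ realizations of $d$ and $\binom{|R|}{u}$ realizations of $d'$. In the latter, $u$ nodes of $R$ are adjacent to $j$ and not to $i$, so $u\le\min(y,M-x)$. The ratio of the two counts is therefore
$$
\frac{u}{u+x-y+1}\le\min\Big\{\frac y{x+1},\frac{M-x}{M-y+1}\Big\}\le\left(\frac{\binom M{x+1}\binom M{y-1}}{\binom Mx\binom My}\right)^{1/2},
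$$
where the last step bounds a minimum by a geometric mean.

Now $b(q)^2=\frac{M!}{M^M}\binom Mq\,\omega(q)\,\omega(M-q)$ with $\omega(q)=q^q/q!$. The ratio $\omega(q+1)/\omega(q)$ equals $1$ at $q=0$ and $(1+1/q)^q$ afterwards. It increases, so $\omega$ is log-convex. Hence the last expression is at most $b(x+1)b(y-1)/(b(x)b(y))$. Summing over the classes finishes the proof. ∎

Fix a constant $a\ge9$ and put
$$
\bar b_t(q)=\max\{b_t(q),\ n^{-a}b(q)\}.
$$

**Proposition 4.** *There is a constant $C_a$ such that every $d$ with even sum satisfies*
$$
g(d)\le C_a\prod_i\bar b_\tau(d_i).
$$

*Proof.* We may assume that $n$ is large. The cases $\tau=0,1$ are trivial, and by complementation we may take $0<\tau\le1/2$. Put $T=a\log n$ and $\kappa=\kappa_\tau$.

Let $q_+$ be the least integer in $(\bar d,M]$ with $\kappa\ge3T$, or $M$ if there is none. Let $q_-$ be the greatest integer in $[0,\bar d)$ with $\kappa\ge3T$, or $0$ if there is none. Modify $d$ in two phases.

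1. While some entry exceeds $q_+$, move a unit from it to a largest entry among those below $q_+$.
2. While some entry is below $q_-$, move a unit to it from a smallest entry among those above $q_-$.

The partners exist because $q_-<\bar d<q_+$, and Lemma 3 applies to every move. The result $d'$ has entries in $[q_-,q_+]$, and $\Phi(d)\le\Phi(d')$.

In phase 1 a recipient keeps receiving until it reaches $q_+$ or the phase ends. So the entries altered in that phase end it at $q_+$, with at most one exception. The phase is non-empty only if $q_+<M$, and then $\kappa(q_+)\ge3T$. The same holds for phase 2 and $q_-$.

Consequently, if anything was altered, at least one altered entry of $d'$ has $\kappa\ge3T$, and at most two do not. This gives
$$
\sum_i\kappa(d'_i)\ge\sum_i\min\{\kappa(d_i),T\}. \tag{4}
$$

By (1), $|d'_i-\bar d|=O(\sqrt{\bar d\log n}+\log n)$. If $\bar d\ge n^{-\epsilon_0}$, then (A) gives $g(d')=O(U(d'))$. Otherwise $\sum_i d_i'^2=o(n)$, and (B) and (3) give the same bound. Thus $\Phi(d')\le C_a\exp(-\sum_i\kappa(d'_i))$, and (4) finishes the proof. ∎

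### 4.2. Parity

If $N$ is odd and $p$ strongly favours odd degrees, one node is forced to take an unfavourable even degree, possibly of order $N$. We treat that node exactly.

A *reduced ensemble* consists of the graphs on an even number $n$ of nodes, with weight $\prod_i p_i(d_i)$ of one of two kinds.

- *First kind:* all the functions $p_i$ are equal. We put $I=[0,1]$.
- *Second kind:* there are an even $k$ with $0<k<n$ and a function $f$ with $f(0)=f(n)=0$. For $n-k$ nodes $p_i(q)=f(q)$, and for the other $k$ nodes $p_i(q)=f(q+1)$. We put $I=[1/E,1-1/E]$.

In both cases every graph of positive weight has its density in $I$.

For even $N$ the grand-canonical ensemble is already reduced. For odd $N=n+1$, call a node *eligible* if its degree is $0$ or $n$, or if its degree is even and no node has degree $0$ or $n$. Every graph has between $1$ and $N$ eligible nodes.

Fix an eligible node, its degree $k$ and its neighbours. The rest of the graph ranges over a reduced ensemble. It is of the first kind if $k\in\{0,n\}$. Otherwise it is of the second kind, with $f=p$ on $\{1,\dots,n-1\}$. If $Z_k$ denotes its partition function, then
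$$
Z(N)\le\sum_{k\text{ even}}\nu_kZ_k\le N\,Z(N),\qquad \nu_k=N\,p(k)\binom nk. \tag{5}
$$
For even $N$ we use the same notation, with the single term $\nu_0=1$, $Z_0=Z(N)$.

### 4.3. The total weight of the upper bound

Consider a reduced ensemble whose weights are not identically zero. Define
$$
A_i(t)=\sum_{q=0}^M p_i(q)b_t(q),\qquad \bar A_i(t)=\sum_{q=0}^M p_i(q)\bar b_t(q),\qquad F=\max_{0\le t\le1}\prod_iA_i(t).
$$

**Lemma 5.** *For every $t\in I$ we have $\prod_i\bar A_i(t)\le e^2F$.*

*Proof.* Let $G(t)=(\prod_iA_i(t))^{1/n}$ and $G_*=F^{1/n}$. For the second kind, with $t\in I$ and $1\le q\le M$,
$$
\frac{b_t(q-1)}{b_t(q)}=\frac q{n-q}\sqrt{\frac{1-t}t}\in[n^{-2},n^2]. \tag{6}
$$
So for both kinds,
$$
n^{-2}G(t)\le A_i(t)\le n^2G(t)\qquad(t\in I). \tag{7}
$$
For each $q$ there is $t\in I$ with $b_t(q)\ge b(q)/2$: take $q/M$, moved to the nearest end of $I$ if necessary. Hence
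$$
p_i(q)b(q)\le2n^2G_*, \tag{8}
$$
and so $\bar A_i(t)\le A_i(t)+2n^{3-a}G_*$.

If $G(t)\ge n^{-3}G_*$, then $A_i(t)\ge n^{-5}G_*$, and $\bar A_i(t)\le(1+2/n)A_i(t)$ for all $i$. Otherwise $\bar A_i(t)\le(n^{-1}+2n^{-6})G_*\le G_*$ for all $i$. The claim follows in both cases. ∎

### 4.4. The total weight of the ensemble

**Lemma 6.** *There are absolute constants $c>0$ and $n_0$ such that every reduced ensemble with $n\ge n_0$ has partition function at least $cF$.*

*Proof.* Let $t$ attain $F$. Complementation preserves both kinds, so assume $t\le1/2$. If $t=0$, the ensemble is of the first kind and the empty graph has weight $F$.

Otherwise put $m=Mt$. Let $X_1,\dots,X_n$ be independent, with $\mathbb P(X_i=q)=p_i(q)b_t(q)/A_i(t)$. The partition function equals
$$
F\;\mathbb E\,\frac{g(X)}{\prod_ib_t(X_i)}\ \ge\ F\;\mathbb E\Big[\frac{g(X)}{U(X)};\ \sum_iX_i\text{ even}\Big]. \tag{9}
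$$

*Consequences of maximality.* With $e^{2s}=t/(1-t)$ we have $b_t(q)=\binom Mq e^{sq}(1+e^{2s})^{-M/2}$. The first two derivatives of $\sum_i\log A_i$ with respect to $s$ give
$$
\sum_i\mathbb EX_i=nm,\qquad\sum_i\operatorname{Var}X_i\le2nm. \tag{10}
$$
For the second kind, $n-k\ge2$ of the variables are at least $1$. So $nm\ge2$ and $t\in I$. By (7) and (8), $\mathbb P(X_i=q)\le2n^4e^{-\kappa_t(q)}$, and therefore
$$
\mathbb P\big(\kappa_t(X_i)>7\log n\big)\le2n^{-2}. \tag{11}
$$

*The spread of the degrees.* We claim that
$$
\sum_i\mathbb E(X_i-m)^2\le19\,nm. \tag{12}
$$
For the first kind this follows from (10). For the second, let $\theta=k/n$. Let $Y_0$ be one of the $n-k$ variables, and let $Y_1-1$ be one of the other $k$. Both $Y_0$ and $Y_1$ take values in $\{1,\dots,M\}$. Denote their means by $y_0,y_1$ and their variances by $V_0,V_1$, and put $r=y_1-y_0$.

By (6), $q\,\mathbb P(Y_0=q)$ is proportional to $(n-q)\,\mathbb P(Y_1=q)$. Normalizing these two measures and comparing their means gives
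$$
r=\frac{V_0}{y_0}+\frac{V_1}{n-y_1}\ge0. \tag{13}
$$
In particular $m\le y_1$. By (1) and (11), $y_1\le3n/4$ for large $n$.

The same proportionality gives $y_0=(n-y_1)/\mathbb E[(n-Y_1)/Y_1]$, that is, $\mathbb E[1/Y_1]=(n-r)/(ny_0)$. Since $Y_1\ge1$,
$$
V_1\ge\mathbb E\frac{(Y_1-y_1)^2}{Y_1}=\frac{y_1r(n-y_1)}{ny_0}\ge\frac{mr}{4y_0}.
$$
By (10), $(1-\theta)V_0+\theta V_1\le2m$, so $\theta r/y_0\le8$. Also $r/(n-y_1)\le3$. Multiplying (13) by $\theta(1-\theta)r$ now gives $\theta(1-\theta)r^2\le16m$. Finally $1-\theta\le m$, so
$$
\frac1n\sum_i\mathbb E(X_i-m)^2=(1-\theta)V_0+\theta V_1+\theta(1-\theta)(r-1)^2\le2m+16m+m.
$$
This proves (12).

*Many links.* Suppose $nm\ge\ell_0$, where $\ell_0\ge80$ is a constant fixed below. The mean of $(-1)^{\sum_i X_i}$ is a product of even powers, so the sum is even with probability at least $1/2$. By (10)–(12), each of the events
$$
\Big|\sum_iX_i-nm\Big|\le\frac{nm}2,\qquad\max_i\kappa_t(X_i)\le7\log n,\qquad\sum_i(X_i-m)^2\le190\,nm
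$$
fails with probability at most $1/10$. With probability at least $1/5$, then, all three hold and the sum is even.

Such a sequence $d$ has $d_*\ge m/2$ and $\gamma=O(1)$. By (1), it also has $|d_i-\bar d|=O(\sqrt{m\log n}+\log n)$.

If $m\ge n^{-\epsilon_0}$, then (A) gives $g(d)=\Omega(U(d))$. If $m<n^{-\epsilon_0}$, then (2) bounds all $d_i$ by a constant $\Delta$ depending only on $\epsilon_0$, and $\sum_i d_i^2\le n$. Choosing $\ell_0\ge4L_\Delta$, we get $g(d)=\Omega(U(d))$ from (B) and (3). In both cases (9) gives the lemma.

*Few links.* Suppose $nm<\ell_0$. For the first kind let $d^0=0$. For the second let $d^0$ equal $1$ on the $n-k$ nodes and $0$ elsewhere.

Then $X_i\ge d^0_i$ and $\mathbb E(X_i-d_i^0)\le2\ell_0/n$. For the second kind this uses $n-k<\ell_0$ and $y_0\le y_1$. Hence $\mathbb P(X=d^0)\ge(1-2\ell_0/n)^n=\Omega(1)$. Since $g(d^0)=h(d^0)$, the lemma follows from (3) and (9). ∎

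## 5. Algorithm description

### 5.1. One trial

Bounded $N$ is handled by enumeration. Otherwise take $a=9$, and let $S$ be the sum of $\nu_k\prod_i\bar A_i(t)$ over all $k$ in (5) and all $t\in I$ with $tE$ an integer. Here $I$ and $\bar A_i$ refer to the $k$-th reduced ensemble. A trial has four steps.

1. Choose $(k,t)$ with probability $\nu_k\prod_i\bar A_i(t)/S$. If $N$ is odd, choose a marked node and its $k$ neighbours uniformly.
2. Draw independent $d_i$ with probabilities $p_i(q)\bar b_t(q)/\bar A_i(t)$. Reject unless $\sum_id_i=2tE$ and $d$ is graphical.
3. Continue with probability $g(d)/(C_9\prod_i\bar b_t(d_i))$, and otherwise reject. Draw a uniform realization of $d$.
4. If $N$ is even, output this graph. If $N$ is odd, attach the marked node and output the result with probability one over its number of eligible nodes.

The ratio in step 3 is at most $1$ by Proposition 4. Multiplying the probabilities shows that a trial outputs any given graph $\alpha$ with probability exactly $W(\alpha)/(C_9S)$. By Lemmas 5 and 6 and by (5),
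$$
S=O(N^2)\sum_k\nu_kZ_k=O(N^3)\,Z(N).
$$
A trial therefore succeeds with probability $Z(N)/(C_9S)=\Omega(N^{-3})$.

### 5.2. Execution

Replace each $\bar b_t(q)$ by a rational upper bound within a factor $1+1/n$. The output formula stays exact, and $S$ grows by a factor at most $e$.

Carry out step 3 using (C), truncating the estimated probability at $1$. Make the other random choices with total error at most $\eta$. This changes the law of a trial by $O(\eta)$ in total variation.

Take $\eta$ to be a small constant times $\varepsilon N^{-3}$. The success probability then changes by a factor at most $1\pm\varepsilon/4$, and the law of the output given success changes by at most $\varepsilon/2$. The first success among $O(N^3\log(2/\varepsilon))$ trials gives part (a) of Theorem 1. The fraction of successes in $O(N^3\varepsilon^{-2})$ trials, multiplied by $C_9S$, gives part (b). ∎

The constant $C_9$ is absolute and is built into the algorithm. We have no numerical value for it, because (A) is asymptotic.

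### 5.3. The output graphs

The same estimates show that no weight function produces a power-law tail in a sparse grand-canonical ensemble of simple graphs beyond degrees of order $\log N$.

**Corollary 7.** *Uniformly in $p$, with probability $1-O(1/N)$, all degrees of a grand-canonical graph lie within $O(\sqrt{\bar q\log N}+\log N)$ of its mean degree $\bar q$. When $N$ is odd, one node may be an exception.*

*Proof.* Take $a=13$. In a reduced ensemble, call a graph exceptional if $\kappa_\tau(d_j)>a\log n$ for some $j$. For such $j$ we have $\bar b_\tau(d_j)=n^{-a}b(d_j)$.

The proof of Lemma 5 gives $\prod_{i\ne j}\bar A_i(t)\le e^2n^5F/G_*$. Apply Proposition 4 and (8), and sum over $j$ and $t$. The exceptional graphs have total weight $O(n^{11-a})F$, which is a fraction $O(n^{-2})$ of the ensemble by Lemma 6.

Passing through (5) costs a factor at most $N$. Attaching the marked node changes the other degrees and the mean by $O(1)$. Now use (1). ∎

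## 6. The canonical ensemble

We now prove Theorem 2. Notation other than $N,L,p,W,Z$ is local to this section.

By the sparsification lemma and the standard linear-size reductions [22], rETH implies the following. For some $c_0>0$, no bounded-error algorithm decides 3-colourability of graphs $H$ with $s$ nodes and maximum degree $4$ in time $O(2^{c_0s})$. Fix such an $H$ with $s$ large, and put
$$
D=\lceil10\sqrt s\,\rceil,\qquad K=2D,\qquad X=D^{20},\qquad Y=D^{30}.
$$
Define $K$ integer points by $x_a=Y+a$ and $x_{D+a}=Y+X+a$ for $1\le a\le D$.

### 6.1. From colourings to polynomials

**Lemma 8.** *In time $D^{O(D)}$ one can construct sets $S_1,\dots,S_K$ of integers of absolute value at most $R=D(2X)^{2D}$ with the following property. The graph $H$ is 3-colourable if and only if some real polynomial $P$ of degree less than $D$ satisfies $P(x_j)\in S_j$ for all $j$.*

*Proof.* The differences $x_{D+c}-x_a=X+c-a$ range over $2D-1$ consecutive integers, all at least $D^{19}$. Call such an integer *bad* if all its prime factors are below $D$.

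We count the bad integers by an argument of Erdős [23]. For each prime $\ell<D$, discard a bad integer $z_\ell$ in which $\ell$ has the largest exponent. For any other bad $z$, the exponent of $\ell$ in $z$ is at most its exponent in $z-z_\ell$. So the product of the remaining bad integers divides $(2D-2)!$. The number of bad integers is therefore at most
$$
o(D)+\frac{2D\log(2D)}{19\log D}\le\frac D8.
$$

Divide the nodes of $H$ evenly into $D$ groups. Each group meets at most $D/20$ links. To each link joining different groups $a,a'$ assign an index $c\le D$ such that neither $X+c-a$ nor $X+c-a'$ is bad, and neither of the pairs $(a,c),(a',c)$ has been used before. At most $D/4+D/10$ indices are excluded, so this can be done greedily.

For each used pair choose a prime $\ell_{ac}\ge D$ dividing $X+c-a$. For fixed $a$ these primes are distinct, since $|c-c'|<D$. We use colours $0,1,2$ and least non-negative residues.

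- $S_a$ consists of the $z\in[0,(2X)^D]$ that encode some proper colouring of group $a$. This means that, for each used pair $(a,c)$, the residue of $z$ modulo $\ell_{ac}$ is the colour of the corresponding link's end in that group.
- $S_{D+c}$ consists of the $z$ with $|z|\le R$ whose residues modulo $\ell_{ac}$ and $\ell_{a'c}$ differ for every link assigned to $c$.

Suppose $\deg P<D$ and $P$ takes integer values at the consecutive points $x_1,\dots,x_D$. By Newton's formula, $P$ is integer-valued and $(D-1)!\,P$ has integer coefficients. Hence
$$
P(x_{D+c})\equiv P(x_a)\pmod{\ell_{ac}}.
$$
If all the values $P(x_j)$ lie in their sets, the colourings of the groups therefore combine into a proper colouring of $H$.

Conversely, given a proper colouring, choose $P(x_1),\dots,P(x_D)$ by the Chinese remainder theorem. The congruences give the required residues at the other points, and Lagrange's formula gives $|P(x_{D+c})|\le R$. ∎

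We next express the degree bound by linear equations. Put $B=D!\prod_{|j|<D}(X+j)$. Each product $\prod_{l\ne j}(x_j-x_l)$ divides $B$, so
$$
\omega_j=\frac{B}{\prod_{l\ne j}(x_j-x_l)}\prod_{i=1}^{D-1}(x_j+i)
$$
is a non-zero integer of size $D^{O(D)}$. It is divisible by $x_j+i$ for $1\le i<D$.

Numbers $z_1,\dots,z_K$ are the values at the $x_j$ of a polynomial of degree less than $D$ if and only if
$$
\sum_j\omega_jz_j=0\qquad\text{and}\qquad\sum_j\frac{\omega_jz_j}{x_j+i}=0\quad(1\le i<D). \tag{14}
$$
To see this, note that the divided difference at $K$ points vanishes on polynomials of degree at most $K-2$, so the conditions are necessary. They are linearly independent, because the polynomials $\prod_{i'}(x+i')$ and $\prod_{i'\ne i}(x+i')$ are independent and have degree less than $K$. Their solution space thus has dimension $K-D=D$, so they are also sufficient.

### 6.2. The weight function

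Put $\Pi_i=\prod_j(x_j+i)$ for $1\le i\le K$. Choose an integer $Q=D^{\Theta(D)}$ exceeding $K2^K$, $2Y$, all $\Pi_i$ and all $|\omega_j|R$. Set
$$
\delta=Q^{-4},\qquad\beta=Q^{-11},\qquad n=2YQ^{20},\qquad N=n+K,
$$
$$
L=\binom K2+Q^{20}\sum_jx_j,\qquad\Theta=2^{N^3}.
$$
Let $w_i=1$ for $i<D$ and $w_i=Q^{-4}$ for $D\le i\le K$. Define
$$
\psi(r)=\sum_{i=1}^Kw_i\,\frac{i^K(1+2Y/i)^r}{\Pi_i}\qquad(0\le r\le K).
$$
Each term is at most $2^K$, so $0\le\psi\le Q$.

An *item* is a pair $(j,z)$ with $z\in S_j$. Associate with it the number $\xi=x_j+\delta\omega_jz$ and the integer $m=Q^{20}\xi$. Different items have different $m$, and $m/n=\xi/(2Y)$. The weights are
$$
p(r)=e^{-\beta\psi(r)}\qquad(0\le r\le K),
$$
$$
p(m+K-1)=\Theta^{m+K-1}\binom nm^{-1}\exp\Big(\beta n\sum_iw_i\log(\xi+i)\Big)\qquad\text{for each item}.
$$
For the moment all other weights are zero. A node whose degree belongs to an item is a *hub*.

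Every hub degree is $\frac n2(1+O(D^{-10}))$, and $L=K\frac n2(1+O(D^{-10}))$. In a graph with $L$ links the hub degrees sum to $L+e_1-e_0$, where $e_1$ counts the links between hubs and $e_0$ the links between non-hubs.

There are at most $3K$ hubs, so $e_1=O(K^2)$. The identity then excludes $K+1$ or more hubs. With fewer than $K$ hubs, their degrees sum to less than $L$.

The exponent of $\Theta$ in $W$ is therefore at most $L+\binom K2$. Equality holds exactly when there are $K$ hubs, they form a clique, and the non-hubs have no links among themselves. Call these graphs *split*. The remaining factors of $W$ are at most $e^n$ per hub and at most $1$ per non-hub. So the graphs that are not split have total weight at most
$$
2^{N^2}e^{Kn}\,\Theta^{L+\binom K2-1}. \tag{15}
$$

### 6.3. The effective energy of the hubs

Fix the $K$ hubs and their items, with numbers $\xi_1,\dots,\xi_K$ and $m_1,\dots,m_K$. The number of links is $L$ exactly when $\sum_a\xi_a=\sum_jx_j$, which we assume. Put
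$$
\rho_i=\frac{\prod_a(\xi_a+i)}{\Pi_i},\qquad\mathcal E=\sum_{i=1}^Kw_i(\rho_i-1-\log\rho_i),
$$
$$
\Lambda=\Theta^{L+\binom K2}\exp\Big(\beta n\sum_iw_i(\log\Pi_i-1)\Big).
$$
The number $\Lambda$ does not depend on the items, and $\Lambda\ge\Theta^{L+\binom K2}$.

**Lemma 9.** *The split graphs with these hubs and items have total weight between $\Lambda e^{-\beta n\mathcal E}$ and $\Lambda N^Ke^{-\beta n\mathcal E+\beta^2Q^2n}$.*

*Proof.* Let the hubs independently choose uniform sets of $m_1,\dots,m_K$ non-hubs, and let $r_v$ be the resulting degree of the non-hub $v$. The total weight is
$$
\Lambda\exp\Big(\beta n\sum_iw_i(1+\log\rho_i)\Big)\;\mathbb E\exp\Big(-\beta\sum_v\psi(r_v)\Big).
$$
Each $r_v$ is a sum of independent Bernoulli variables with means $\xi_a/(2Y)$. Hence $\mathbb E(1+2Y/i)^{r_v}=\prod_a(1+\xi_a/i)$, and $\mathbb E\psi(r_v)=\sum_iw_i\rho_i$. Jensen's inequality gives the lower bound.

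For the upper bound, insert each link from hub $a$ to a non-hub independently with probability $m_a/n$. The hub degrees come out right with probability at least $(n+1)^{-K}\ge N^{-K}$, and conditioning on this recovers the previous law. Without conditioning, the $r_v$ are independent, and each satisfies
$$
\mathbb Ee^{-\beta\psi(r_v)}\le\exp\big(-\beta\,\mathbb E\psi(r_v)+\beta^2Q^2\big).
$$
Multiplying over $v$ gives the claim. ∎

Call the items $(j_a,z_a)$ a *solution* if the $j_a$ are distinct and $z_a=P(x_{j_a})$ for one polynomial $P$ of degree less than $D$. By Lemma 8, a solution exists exactly when $H$ is 3-colourable. By (14), every solution gives the right number of links.

**Lemma 10.** *A solution has $\mathcal E\le5\delta^2/Q$. Every other choice of items giving $L$ links has $\mathcal E\ge\delta^2/12$.*

*Proof.* Since $|\omega_{j_a}z_a|\le Q$ and $x_j\ge K$, we have
$$
|\log\rho_i-\log\rho_i^0-\delta\lambda_i|\le\delta^2Q^2,\qquad|\lambda_i|\le Q,
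$$
where
$$
\rho_i^0=\frac{\prod_a(x_{j_a}+i)}{\Pi_i},\qquad\lambda_i=\sum_a\frac{\omega_{j_a}z_a}{x_{j_a}+i}.
$$
We use $e^v-1-v\le v^2$ for $|v|\le1$, and $e^v-1-v\ge\min(v^2,1)/3$ for all $v$.

For a solution, all $\rho^0_i=1$, and $\lambda_i=0$ for $i<D$. Thus
$$
\mathcal E\le K\delta^4Q^4+KQ^{-4}(2\delta Q)^2\le5\delta^2/Q.
$$

Suppose next that the $j_a$ are distinct but the items are not a solution. Again all $\rho_i^0=1$. The link count gives the first equation of (14), so some $\lambda_i$ with $i<D$ is a non-zero integer. Then $|\log\rho_i|\ge\delta/2$, and $\mathcal E\ge\delta^2/12$.

Suppose finally that the $j_a$ are not distinct. The monic polynomials $\prod_a(y+x_{j_a})$ and $\prod_j(y+x_j)$ are different, so they differ at some $y=i\in\{1,\dots,K\}$. Their values there are integers, whence $|\rho_i^0-1|\ge1/Q$. It follows that $|\log\rho_i|\ge1/(4Q)$, and $\mathcal E\ge Q^{-6}/48\ge\delta^2/12$. ∎

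### 6.4. Proof of Theorem 2

Put $\Gamma=\beta n\delta^2=2YQ$. Then $\beta^2Q^2n=\Gamma/Q$, $K\log N=o(\Gamma)$ and $\Gamma\le N$.

There are at most $N^{2K}$ choices of hubs and items. By Lemmas 9 and 10 and by (15), all graphs other than the split graphs of solutions have total weight at most $\Lambda e^{-\Gamma/20}$. A single solution contributes at least $\Lambda e^{-\Gamma/100}$.

Now round the non-zero weights to rationals, with relative error at most $N^{-2}$. This changes the weight of each graph by a factor $1+O(1/N)$. Replace the zero weights by $2^{-N^6}$. Since every weight is at most $2^{2N^4}$, this adds a total of at most $2^{-N^6+O(N^5)}$, which is negligible against both bounds. The resulting input has positive weights with $O(N^6)$ bits, satisfies $L\le KN\le N\log N$, and is computed in time $N^{O(1)}$.

If $H$ is 3-colourable, a canonical graph displays a solution in its hub degrees with probability $1-o(1)$. A sampler with error $1/2$ then finds one with probability at least $1/3$, and it can be checked in time $N^{O(1)}$. If $H$ is not 3-colourable, no solution exists. A constant number of samples therefore decides colourability. So does an estimate of $Z(N,L)$ within a factor $2$, when compared with $\Lambda e^{-\Gamma/40}$.

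Finally, $\log N=\Theta(\sqrt s\,\log s)$, so $(\log N/\log\log N)^2=O(s)$. For small enough $c$, either algorithm in Theorem 2 would decide 3-colourability in time $O(2^{c_0s})$. This contradicts rETH. ∎

## 7. Test case and open questions

The normalization in Section 4 can be checked by hand on the binomial model, $p(q)=z^q$ with $N$ even. There $A_i(t)=(z\sqrt t+\sqrt{1-t})^M$, with its maximum at $t=z^2/(1+z^2)$. This is the link probability of the model, and $F=(1+z^2)^E$ is exactly its partition function.

Theorem 2 is a worst-case statement. Its weights depend on $N$ and are built for the purpose, so it does not imply slow thermalization for the power-law weights used in [1]. It does exclude, under rETH, a polynomial guarantee for any generator of simple graphs that accepts arbitrary weights and a prescribed number of links. We do not know whether the canonical ensemble can always be sampled in quasi-polynomial time.
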